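\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Zp{\Z_p}
\def\A{\mathcal{A}}
\def\O{\mathcal{O}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\d{\mathfrak{d}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\ord{\mathrm{ord}}
\def\Fr{\mathrm{Fr}}
\def\St{\mathrm{St}}
\def\Tw{\mathrm{Tw}}
\def\pr{\mathrm{pr}}
\def\Nm{\mathbf{N}}
\def\one{\mathbf{1}}
\def\bj{\mathbf{j}}
\def\bx{\mathbf{x}}
\def\bmu{\boldsymbol{\mu}}
\def\bphi{\boldsymbol{\varphi}}

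\title[A refined class number formula]
{An elementary proof of a refined class number formula for $\mathbb{G}_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R42, 11R27; Secondary 11R29, 11R37}

\begin{document}

\begin{abstract}
We give a short proof of the leading term formula of Mazur and Rubin for
Rubin--Stark elements, valid for every positive order of vanishing.
Kolyvagin systems are replaced by one explicit linear relation at each
tamely ramified prime. We impose two hypotheses that are missing from the
original statement, and explain why the original argument also needs more
than it states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Darmon's refined class number formula \cite{darmon} expresses a derivative of
a cyclotomic unit as a regulator built from local Artin symbols. Mazur and
Rubin proved it away from $2$ in \cite{MR11}. In \cite{MR}, and independently
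in work of Sano \cite{sano}, it was extended to a conjecture on the
Rubin--Stark elements of an abelian tower $L/K/k$. The main result of
\cite{MR}, Theorem 10.7, derives the leading term part of that conjecture from
the Rubin--Stark conjecture, away from a finite set $\Sigma$ of primes, for
certain tame extensions $L/K$ and order of vanishing $r=1$.

The proof in \cite{MR} turns each side of the formula into a Kolyvagin system
and applies the structure theory of \cite{KS}. Burns, Sakamoto and Sano
\cite{BSS} treat general $r$ by means of a higher rank version of that theory.
The other known route \cite{sano,BKS} starts from the equivariant Tamagawa
number conjecture.

Here we argue directly. At a tamely ramified prime, with Frobenius $\Fr$ and
inertia generator $\sigma$, a discrete logarithm gives two integer-valued
homomorphisms $f,g$ on the units such that
$$
(1-\Fr^{-1})g+(\sigma-1)f=0.
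$$
To first order, the expression on the left is the local Artin symbol. After
some split primes have been added, the Stark element is the determinant of
these relations times an element $a\in\C[\Gal(L/K)]$, and the formula follows
once $a$ is known to be $p$-integral. We remove the denominator of $a$ by
projecting from an auxiliary field in which the Frobenius elements have large
order. Apart from the Rubin--Stark conjecture, we use only classical class
field theory, the Chebotarev theorem and Hilbert's Theorem 90.

The order of vanishing is Theorem \ref{ordvan} and the leading term is
Theorem \ref{main}. The latter holds for all $r\ge1$, but it falls short of
the printed wording of \cite[Theorem 10.7]{MR} in two ways. We assume the
Rubin--Stark conjecture for auxiliary abelian extensions of $k$, and we omit
certain ``exceptional'' primes $p$. (These ramify in $k$, and there are none
if $r=1$ and the distinguished archimedean place is real.) As we explain in
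\S\ref{compare}, the same restrictions arise when one checks the hypotheses of
the theorem on Euler systems quoted in \cite{MR}. Restrictions of this kind are
stated explicitly in \cite[\S3]{BSS}.

Several ideas are borrowed. Sections \ref{ov} and \ref{extra} adapt
\cite[Lemma 8.1]{darmon} and \cite[\S\S6--7]{MR}. Obtaining the formula from a
determinant is the method of \cite{BKS}, and our relations stand in for the
complex used there. Split primes were used to kill class groups in
\cite[\S5]{stark}, and nonsplit auxiliary primes appear in \cite[\S9.1]{ES}
and \cite{BSS}. Proving that an Euler system is an integral multiple of a
determinant by passing up a tower is a theme of \cite{BBDS}; see also
\cite{SK}. Our contribution is the use of Lemma \ref{local} to carry out these
steps by hand, in a single finite extension.

\subsection*{Notation}
Throughout, $k$ is a number field, and $G_F:=\Gal(F/k)$ for a finite abelian
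extension $F/k$. Above each place $v$ of $k$ we fix a place of $\bar k$.
Completions $F_v$, normalized absolute values $|\cdot|_v$ and valuations
$\ord_v$ refer to that place, and $\ord_v(k^\times)=\Z$. Frobenius elements are
arithmetic, and local Artin symbols send uniformizers to Frobenius elements.
If $U$ is a $G_F$-module, we write it additively and let $G_F$ act on
$\Hom(U,B)$ by $(\gamma\varphi)(u):=\varphi(\gamma u)$.

\section{Stark elements as alternating forms}
\label{forms}

Fix an ordered set $S'$ of $r\ge1$ archimedean places of $k$. Fix also a
finite set $T$ of primes, among whose residue characteristics there is an odd
one, and there are two distinct ones if no place of $S'$ is real.

We consider triples $(F,Z,V)$ of the following kind. The field $F$ is finite
and abelian over $k$, and $S'$ splits completely in it. The finite set of
places $Z$ is disjoint from $T$ and includes the archimedean places and those
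ramified in $F$. Finally $V=(v_1,\dots,v_t)$ is an ordered proper subset of
$Z$ that splits completely in $F$.

Let $U_{F,Z}$ be the group of $Z$-units of $F$ congruent to $1$ at all primes
above $T$. It is torsion-free by the choice of $T$. For a character $\rho$ of
$G_F$, the $\rho$-eigenspace of $U_{F,Z}\otimes\C$ has dimension
\begin{equation}
\label{rank}
r(\rho,Z)=
\begin{cases}
|\{v\in Z:\rho\text{ kills the decomposition group of }v\}| & \text{if }\rho\ne\one,\\
|Z|-1 & \text{if }\rho=\one.
\end{cases}
\end{equation}
This is at least $t$, and by \cite[Proposition I.3.4]{tate} it is the order of
vanishing at $z=0$ of
$$
L_{Z,T}(\rho^{-1},z)=\prod_{v\notin Z}(1-\rho(\Fr_v)^{-1}\Nm v^{-z})^{-1}
\prod_{v\in T}(1-\rho(\Fr_v)^{-1}\Nm v^{1-z}).
$$

A tuple $\bphi=(\varphi_1,\dots,\varphi_t)$ in $\Hom(U_{F,Z},\C)$ defines a map
$$
\bphi^F:\C\otimes\wedge^t_{\Z[G_F]}U_{F,Z}\to\C[G_F],\qquad
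u_1\wedge\dots\wedge u_t\mapsto
\det\Bigl(\sum_{\gamma\in G_F}\varphi_i(\gamma u_j)\gamma^{-1}\Bigr).
$$
Call $\bphi$ \emph{integral} if every $\varphi_i$ is $\Z$-valued. Rubin's
lattice $\wedge^{t,0}U_{F,Z}$ consists of the $x$ such that
$\bphi^F(x)\in\Z[G_F]$ for all integral $\bphi$.

\begin{defn}
The Stark element $\epsilon_{F,Z,V}\in\C\otimes\wedge^tU_{F,Z}$, and the
$\C[G_F]$-multilinear alternating form
$\theta_{F,Z,V}(\bphi):=\bphi^F(\epsilon_{F,Z,V})$, are determined as follows.
If $r(\rho,Z)>t$ then $\rho\circ\theta_{F,Z,V}=0$. Otherwise
\begin{equation}
\label{theta}
\rho(\theta_{F,Z,V}(\bphi))=
\frac{\det(\varphi_i(u_j))}{\det(-\log|u_j|_{v_i})}\;
\lim_{z\to0}z^{-t}L_{Z,T}(\rho^{-1},z),
\end{equation}
where $u_1,\dots,u_t$ is any basis of the $\rho$-eigenspace.
\end{defn}

The Rubin--Stark conjecture $\St(F/k)$ \cite[Conjecture B$'$]{stark} asserts
that $\epsilon_{F,Z,V}\in\wedge^{t,0}U_{F,Z}$ for all choices of $Z$, $T$ and
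$V$. Equivalently, $\theta_{F,Z,V}(\bphi)\in\Z[G_F]$ whenever $\bphi$ is
integral.

The next lemma collects the usual compatibilities from \cite{stark}. We
restrict homomorphisms to smaller unit groups without comment.

\begin{lem}
\label{compat}
\begin{enumerate}
\item If $k\subset F'\subset F$, then $\theta_{F,Z,V}(\bphi)$ projects to
$\theta_{F',Z,V}(\bphi)$.
\item If $v\notin Z\cup T$, then
$\theta_{F,Z\cup\{v\},V}(\bphi)=(1-\Fr_v^{-1})\,\theta_{F,Z,V}(\bphi)$.
\item If moreover $v$ splits completely in $F$, then
$\theta_{F,Z\cup\{v\},(v,V)}(\ord_v,\bphi)=\theta_{F,Z,V}(\bphi)$.
The same holds if $v$ and $\ord_v$ are inserted in any other common position.
\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{theta} is unchanged if $F$ is replaced by a subfield
through which $\rho$ factors, which gives (i). In (ii), $\rho$ kills both sides
if $\rho(\Fr_v)=1$. Otherwise adding $v$ does not change the eigenspace, and
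only the Euler factor intervenes. In (iii) the eigenspace gains one basis
vector, so the ratio of determinants is divided by $\log\Nm v$, while the
limit is multiplied by $\log\Nm v$.
\end{proof}

\section{The conjecture}
\label{statement}

We work in the setting of \cite[\S6]{MR}. Fix a triple $(K,S,S')$ as in
\S\ref{forms} and put $\Gamma:=G_K$. Let $\P$ consist of the primes outside
$S\cup T$ that split completely in $K$, and $\N$ of their squarefree products.
For each $\q\in\P$ we are given a finite extension $K(\q)/K$, abelian over $k$,
that is totally and tamely ramified above $\q$, unramified elsewhere, and split
above $S'$. For $\n\in\N$ let $K(\n)$ be the compositum of the $K(\q)$ with
$\q\mid\n$, so that $H(\n):=\Gal(K(\n)/K)$ is the product of the $H(\q)$.

Fix $\n=\q_1\cdots\q_s\in\N$ and write
\begin{gather*}
L:=K(\n),\qquad G:=G_L,\qquad H:=H(\n),\\
S(\n):=S\cup\{\q_1,\dots,\q_s\},\qquad S'(\n):=(\q_1,\dots,\q_s,S').
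\end{gather*}
Let $\epsilon_L,\theta_L$ belong to the triple $(L,S(\n),S')$, and
$\epsilon_K,\theta_K$ to $(K,S(\n),S'(\n))$. Let $\A$ be the augmentation
ideal of $\Z[H]$, and $J:=\A\Z[G]$. Since $\Z[G]$ is free over $\Z[H]$, we have
$J^s/J^{s+1}=\Z[\Gamma]\otimes\A^s/\A^{s+1}$. Define
$$
\eta_i:K^\times\to\A/\A^2,\qquad \eta_i(u):=[u,L_{\q_i}/K_{\q_i}]-1.
$$

Assuming $\St(K/k)$, we may extend scalars in $\theta_K$ from $\Z$ to
$\oplus_i\A^i/\A^{i+1}$. The Artin regulator
$\cR(\epsilon_K)\in\wedge^{r,0}U_{K,S(\n)}\otimes\A^s/\A^{s+1}$ is the
contraction of $\epsilon_K$ with the $\eta_i$, so
$$
(\bphi^K\otimes1)(\cR(\epsilon_K))=\theta_K(\eta_1,\dots,\eta_s,\bphi).
$$
Put $\Lambda:=\wedge^{r,0}U_{L,S(\n)}$, and let $\bj$ be $|H|^{1-r}$ times the
natural map from $\wedge^{r,0}U_{K,S(\n)}$ to $\Lambda\otimes\Q$. By the
definition of $\bphi^L$, one obtains $\bphi^L(\bj x)$ from $\bphi^K(x)$ by
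replacing each element of $\Gamma$ by the sum of its lifts to $G$. In
particular $\bj$ takes values in $\Lambda$. Finally put
$\Tw(x):=\sum_{h\in H}hx\otimes h^{-1}$.

\begin{conj}[{\cite[Conjecture 5.2]{MR}}]
\label{conj}
Assume $\St(L/k)$ and $\St(K/k)$. Then
\begin{enumerate}
\item $\Tw(\epsilon_L)\in\Lambda\otimes\A^s$,
\item $\Tw(\epsilon_L)=(\bj\otimes1)(\cR(\epsilon_K))$ in
$\Lambda\otimes\A^s/\A^{s+1}$.
\end{enumerate}
\end{conj}

\begin{rem}
In \cite{MR} the regulator is formed with $+\log$, and $S'$ is listed before
the $\q_i$. This alters (ii) by the sign $(-1)^{(r+1)s}$, so the two versions
agree when $r=1$. Our sign is the one compatible with Lemma \ref{compat}.
\end{rem}

\begin{lem}
\label{translate}
Conjecture \ref{conj}(i) holds if $\theta_L(\bphi)\in J^s$ for all integral
$\bphi$. Conjecture \ref{conj}(ii) holds if in addition
\begin{equation}
\label{goal}
\theta_L(\bphi)=\theta_K(\eta_1,\dots,\eta_s,\bphi)\quad\text{in }J^s/J^{s+1}
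\end{equation}
for all integral $\bphi$. The same is true after tensoring with $\Zp$.
\end{lem}

\begin{proof}
Let $c$ denote the coefficient of the identity in a group ring, and let
$\pr:\Z[G]\to\Z[H]$ discard the terms outside $H$. Replacing $\varphi_1$ by its
translates, we see that $\Lambda$ is the lattice dual to the $\Z$-span of the
functionals $c\circ\bphi^L$. These therefore span $\Hom(\Lambda,\Z)$, and both
parts of the conjecture can be tested on them. Now $(c\circ\bphi^L)\otimes1$
sends $\Tw(\epsilon_L)$ to $\pr(\theta_L(\bphi))$, and sends
$(\bj\otimes1)(\cR(\epsilon_K))$ to
$(c\otimes1)(\theta_K(\eta_1,\dots,\eta_s,\bphi))$. The lemma follows, since
$\pr$ maps $J^s$ into $\A^s$ and induces $c\otimes1$ on $J^s/J^{s+1}$.
\end{proof}

\section{Order of vanishing}
\label{ov}

For $\d\mid\n$, let $\pi_\d$ be the projection of $H$ onto its direct factor
$H(\d)$.

\begin{lem}[Darmon]
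\label{darmon}
Let $B$ be a commutative ring. Suppose that elements $x_\d\in B[H(\d)]$, for
$\d\mid\n$, satisfy
$$
\pi_\d(x_\m)=x_\d\prod_{\q\mid(\m/\d)}(1-\Fr_\q^{-1})
\qquad\text{whenever }\d\mid\m\mid\n.
$$
Then $x_\n\in\A^sB[H]$.
\end{lem}

\begin{proof}
The operator $\prod_{\q\mid\n}(1-\pi_{\n/\q})$ sends $h\in H$ to
$\prod_{\q\mid\n}(\pi_\q(h)-1)\in\A^s$. It sends $x_\n$ to
$x_\n+\sum_{\d\ne\n}\pm\pi_\d(x_\n)$, and by induction on $s$ every term of the
last sum lies in $\A^sB[H]$.
\end{proof}

\begin{thm}
\label{ordvan}
If the Rubin--Stark conjecture holds for $(K(\d),S(\d),S')$ for every
$\d\mid\n$, then $\theta_L(\bphi)\in J^s$ for all integral $\bphi$. Hence
$\Tw(\epsilon_L)\in\Lambda\otimes\A^s$.
\end{thm}

\begin{proof}
By Lemma \ref{compat}(i,ii) we can apply Lemma \ref{darmon} to
$x_\d:=\pr(\theta_{K(\d),S(\d),S'}(\bphi))$. Doing so for all translates of
$\varphi_1$ shows that $\pr(\gamma\theta_L(\bphi))\in\A^s$ for every
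$\gamma\in G$.
\end{proof}

\section{The case of an extra zero}
\label{extra}

From now on we assume that $\St(F/k)$ holds for every finite abelian $F/k$.
Let $\Sigma$ be the set of prime divisors of
$[K:k]\prod_\lambda(\Nm\lambda-1)$, where $\lambda$ runs over the primes of $K$
above $T$. Fix $p\notin\Sigma$. The conditions on $T$ imply that $p$ is odd and
$\bmu_p\not\subset K$. Let $\O:=\Zp[\bmu_{|\Gamma|}]$, which is unramified over
$\Zp$, and fix an embedding $\O\hookrightarrow\C$.

The prime-to-$p$ part of $H$ maps to $1$ in $(\Z[G]/J^{s+1})\otimes\Zp$. By
Lemma \ref{compat}(i), in proving the $p$-part of \eqref{goal} we may therefore
assume that $H$ is a $p$-group.

Fix a character $\chi$ of $\Gamma$, and let $K_\chi$ be the field it cuts out.
Call a place of $k$ \emph{$\chi$-split} if it splits completely in $K_\chi$.
If $F/K$ is a $p$-extension, abelian over $k$, then
$G_F=\Gamma\times\Gal(F/K)$. For a $G_F$-module $M$ let $M^\chi$ be the
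$\chi$-eigenspace of $M\otimes\O$; this is an exact functor. Applying $\chi$ to
$\theta_{F,Z,V}$ gives an alternating form $\theta^\chi_{F,Z,V}$ on
$\Hom_\O(U_{F,Z}^\chi,\O)$, and by $\St(F/k)$ its values lie in
$\O[\Gal(F/K)]$. Writing $\A$ now for the augmentation ideal of $\O[H]$, the
$(p,\chi)$-part of \eqref{goal} is
\begin{equation}
\label{goalchi}
\theta_L^\chi(\bphi)\equiv\theta_K^\chi(\eta_1,\dots,\eta_s,\bphi)
\pmod{\A^{s+1}}.
\end{equation}
This is a tautology if $s=0$, so suppose $s\ge1$.

\begin{prop}
\label{zero}
Suppose that some $v\in S-S'$ is $\chi$-split. If $\chi=\one$, suppose further
that $|S-S'|\ge2$ or that $S'$ omits an archimedean place. Then both sides of
\eqref{goalchi} are zero modulo $\A^{s+1}$.
\end{prop}

\begin{proof}
Consider first the right side. If $\chi\ne\one$ or $|S-S'|\ge2$, then
$r(\chi,S(\n))>r+s$ by \eqref{rank}, so $\theta_K^\chi=0$. Otherwise
$\chi=\one$ and $S$ consists of archimedean places. The extension $L^\Gamma/k$
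has group $H$ and is unramified outside $\n$, so the reciprocity law gives
$\sum_i\eta_i=0$ on $U_{K,S(\n)}^\chi=U_{k,S(\n)}\otimes\O$. The right side
then vanishes because $\theta_K^\chi$ is alternating.

For the left side, choose $v$ archimedean if possible. In that case
$r(\chi\rho,S(\n))>r$ for every character $\rho$ of $H$, since $|H|$ is odd and
$s\ge1$. Hence $\theta_L^\chi=0$.

Otherwise put $S_0:=S-\{v\}$, and note that $S_0\ne S'$ if $\chi=\one$. The
prime $v$ is unramified in the subfield $K_\chi(\d)$ of $K(\d)$ fixed by
$\ker\chi\subset\Gamma$. Put $x_1:=0$ and
$x_\d:=\theta^\chi_{K_\chi(\d),S_0(\d),S'}(\bphi)$ for $\d\ne1$. These satisfy
the hypothesis of Lemma \ref{darmon}: for $\d\ne1$ by Lemma \ref{compat}, and
for $\d=1$ because $r(\chi,S_0(\m))>r$ when $\m\ne1$. So $x_\n\in\A^s$. By
Lemma \ref{compat}, $\theta_L^\chi(\bphi)$ is $x_\n$ times the $\chi$-part of
$1-\Fr_v^{-1}$, and this factor lies in $\A$.
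\end{proof}

Until Theorem \ref{chithm} we suppose that \emph{no place of $S-S'$ is
$\chi$-split}. In particular $\chi\ne\one$. We make two more reductions.

First, we may assume that every $H(\q_i)$ is nontrivial. Indeed, if
$H(\q_i)=1$ then $\eta_i=(\Fr_{\q_i}-1)\ord_{\q_i}$, and by
Lemma \ref{compat}(ii,iii) we get \eqref{goalchi} for $\n$ by multiplying
\eqref{goalchi} for $\n/\q_i$ by $1-\Fr_{\q_i}^{-1}$. By tameness, $\n$ is now
prime to $p$.

Second, we may assume that $T$ has no prime above $p$. Since $p\notin\Sigma$,
for $p$-extensions $F/K$ the group $U_{F,Z}$ has index prime to $p$ in the
group of all $Z$-units, and the Euler factors at $T$ are units of $\O[G_F]$. So
\eqref{goalchi} is unaffected by a change of $T$ that keeps $p$ outside
$\Sigma$. As $\bmu_p\not\subset K$, we can use two primes outside $S(\n)$, of
distinct residue characteristics prime to $2p$, that split completely in $K$
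but not in $K(\bmu_p)$.

\section{A local relation}

Let $\q$ be one of the $\q_i$. Let $E$ be the compositum of $K(\q)$ with a
finite $p$-extension of $K$ that is abelian over $k$ and unramified above $\q$.
The inertia group of $\q$ in $\Gal(E/K)$ maps isomorphically onto $H(\q)$. Let
$\sigma$ be a generator and $e$ its order, so $e$ is odd and divides $Q-1$,
where $Q:=\Nm\q$. Let $\Fr\in\Gal(E/K(\q))$ be the Frobenius above $\q$.

If $\pi\in K(\q)$ is a uniformizer at our fixed place, the formula for the tame
symbol \cite[Chapter XIV, \S3]{serre} says that for every unit $u$ of $K_\q$,
\begin{equation}
\label{tame}
[u,K(\q)_\q/K_\q](\pi)/\pi\equiv u^{(1-Q)/e}\pmod\pi.
\end{equation}

\begin{lem}
\label{local}
Let $U\subset E^\times$ be a finitely generated, torsion-free, $G_E$-stable
subgroup. There are $f,g\in\Hom(U,\Z)$ such that
\begin{enumerate}
\item $(1-\Fr^{-1})g+(\sigma-1)f=0$,
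\item $g(u)=\ord_\q(u)$ if $\sigma u=u$,
\item $[u,E_\q/K_\q]=\Fr^{g(u)}\sigma^{f(u)}$ if $u\in U\cap K$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ord$ for $\ord_\q$, so $\ord(\pi)=1/e$. The residue of $\sigma\pi/\pi$
has order $e$. Embed the multiplicative group of the residue field of $E_\q$ in
$\Q/\Z$ so that this residue goes to $1/e$. For $u\in E_\q^\times$ let
$\lambda_0(u)\in\Q/\Z$ be the image of the unit $u\pi^{-e\,\ord(u)}$. Then
$$
\lambda_0(\sigma u)=\lambda_0(u)+\ord(u),\qquad
\lambda_0(\Fr\,u)=Q\lambda_0(u).
$$
Lift $\lambda_0|_U$ to $\lambda\in\Hom(U,\Q)$. Write
$1+\sigma+\dots+\sigma^{e-1}=e+(\sigma-1)D$, where $D\in\Z[\sigma]$ has
augmentation $e(e-1)/2$, and define
$$
g:=\ord-(\sigma-1)\lambda,\qquad
f:=\Fr^{-1}\Bigl((\Fr-Q)\lambda+\frac{Q-1}{e}Dg\Bigr).
$$
The two identities for $\lambda_0$ show that $g$ and $f$ are $\Z$-valued, and
(ii) is clear. Since $\sigma$ and $\Fr$ fix $\ord$, we have
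$(\sigma-1)Dg=e\,\ord-eg=e(\sigma-1)\lambda$, and so
$$
\Fr(\sigma-1)f=(\sigma-1)(\Fr-1)\lambda=-(\Fr-1)g.
$$
This is (i).

The two sides of (iii) agree on the fixed field of $\sigma$, so it remains to
compare them on $K(\q)$. For $u\in U\cap K$ we have
$f(u)\equiv(1-Q)\lambda(u)\pmod e$, because $e$ is odd. Now $\lambda_0$ maps
$K_\q^\times$ into $\frac1{Q-1}\Z/\Z$, and it suffices to show that
$[u,K(\q)_\q/K_\q]=\sigma^{(1-Q)\lambda_0(u)}$ for all $u\in K_\q^\times$. For
units this is \eqref{tame}. For the uniformizer $\prod_j\sigma^j\pi$ both sides
are trivial: it is a norm, and $\lambda_0$ sends it to the class of the integer
$(e-1)/2$.
\end{proof}

\section{Auxiliary primes}
\label{aux}

\begin{defn}
\label{exc}
The pair $(p,\chi)$ is \emph{exceptional} if no place of $S-S'$ is
$\chi$-split, $K_\chi\subset k(\bmu_p)$, and some prime of $k$ above $p$ is
$\chi$-split. We call $p$ exceptional if some pair $(p,\chi)$ is.
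\end{defn}

\begin{rem}
\label{rare}
A $\chi$-split prime as in this definition lies outside $S$. It is also
ramified over $\Q$, since otherwise it would be totally ramified in
$k(\bmu_p)$. If $S'$ is a single real place, then no $p$ is exceptional. For
when one real place splits in a subfield of $k(\bmu_p)$, every archimedean
place does, and this would force $k=\Q$.
\end{rem}

Suppose that $(p,\chi)$ is not exceptional.

\begin{lem}
\label{tower}
Let $\q\mid\n$ and $M\ge1$. There is a finite abelian $p$-extension of $k$,
unramified at $T$ and at all $\chi$-split primes, in which $\Fr_\q$ has order at
least $M$.
\end{lem}

\begin{proof}
If no prime above $p$ is $\chi$-split, take a large layer of the cyclotomic
$\Zp$-extension. Otherwise $K_\chi\not\subset k(\bmu_p)$. Write $\q^h=(x)$ with
$h\ge1$, take a power $M'\ge hM$ of $p$, and put
$$
\Omega:=k(\bmu_{M'},(\O_k^\times)^{1/M'}),\qquad \Omega':=\Omega(x^{1/M'}),
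$$
where $\O_k$ is the ring of integers of $k$. Ramification at $\q$ shows that
the cyclic extension $\Omega'/\Omega$ has degree at least $M$. Since
$\Omega'/k(\bmu_p)$ is a $p$-extension, $K_\chi\not\subset\Omega'$. Hence a
generator of $\Gal(\Omega'/\Omega)$ has a lift to $K_\chi\Omega'$ that is
nontrivial on $K_\chi$.

Choose a prime $\ell\nmid p\q$ of $k$, outside $T$, with this lift as a
Frobenius. Then $\ell$ is not $\chi$-split. In $(\O_k/\ell)^\times$ modulo
$M'$-th powers, the global units are trivial and $x$ has order
$[\Omega':\Omega]$. So $\q^h$ has order at least $M$ in the $p$-part of the ray
class group modulo $\ell$, and we take the corresponding class field.
\end{proof}

Put $m:=|H|$. Define $L=L_0\subset L_1\subset\dots\subset L_s$ by adjoining to
$L_{i-1}$ the field given by Lemma \ref{tower} for $\q_i$ and
$M=m[L_{i-1}:K]$. Put
$$
E:=L_s,\qquad \Delta:=\Gal(E/K),\qquad R:=\O[\Delta].
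$$
Let $\sigma_i,\Fr_i\in\Delta$ and $e_i$ be attached to $\q_i$ as in the
previous section. The $\sigma_i$ generate a subgroup that maps isomorphically
onto $H$, so $m=\prod_ie_i$. By construction,
\begin{equation}
\label{large}
\text{some power of $\Fr_i|_{L_i}$ lies in $\Gal(L_i/L_{i-1})$ and has order $m$.}
\end{equation}
Let $S_1$ be the union of $S$ and the set of primes of $k$ that ramify in $E$
and do not divide $\n$. No place of $S_1-S'$ is $\chi$-split.

\begin{lem}
\label{global}
There is a finite set $V$ of primes outside $S_1(\n)\cup T$, splitting
completely in $E$, with the following property. If $Z:=S_1\cup V$,
$U_K:=U_{K,Z(\n)}^\chi$ and $U_E:=U_{E,Z(\n)}^\chi$, then the natural maps
\begin{enumerate}
\item $U_K\to\bigl(\oplus_{w\mid\n}K_w^\times/(1+\mathfrak{p}_w)\bigr)^\chi$,
\item $U_K\to(U_E/pU_E)^\Delta$
\end{enumerate}
are surjective. Here $w$ runs over primes of $K$, and $1+\mathfrak{p}_w$ is the
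group of principal units of $K_w$.
\end{lem}

\begin{proof}
Let $C$ be the $p$-part of the ray class group of $K$ modulo $\n$. The group
$\Gamma$ acts trivially on $\Delta$, and it acts nontrivially on every nonzero
quotient module of $C/C^\Gamma$. So the class field of $C/C^\Gamma$ is linearly
disjoint from $E$ over $K$. By the Chebotarev theorem we can choose $V$, split
completely in $E$, so that the primes above $V$ generate $C/C^\Gamma$.

Let $\mathrm{Div}$ be the group of divisors of $K$ prime to $Z(\n)$. The
cokernel of
$$
K^\times\longrightarrow
\mathrm{Div}\oplus\bigoplus_{w\mid\n}K_w^\times/(1+\mathfrak{p}_w)
$$
is a quotient of the ray class group in which the primes above $V$ are trivial.
Since $\chi\ne\one$, this map is surjective on $\chi$-parts. This gives (i).

For (ii), suppose that $u\in U_E$ is fixed by $\Delta$ modulo $p$. Then
$\gamma\mapsto(\gamma-1)u/p$ is a cocycle with values in $U_E$. By Hilbert's
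Theorem 90 it is the coboundary of some $y\in(E^\times)^\chi$. Away from
$Z(\n)$ the divisor of $y$ is $\Delta$-invariant and $E/K$ is unramified, so
this divisor lies in $\mathrm{Div}^\chi$. After changing $y$ by an element of
$(K^\times)^\chi$ we therefore have $y\in U_E$, and then
$u-py\in U_E^\Delta=U_K$.
\end{proof}

\section{The leading term}
\label{lead}

Keep the notation of \S\ref{aux}, and put $V':=(S',V)$ and $t:=|V'|$. By
\eqref{rank}, $U_K$ is free of rank $t+s$ over $\O$.

Let $f_i,g_i$ be given by Lemma \ref{local} for $\q_i$ and $U_{E,Z(\n)}$. On
units of $K$, parts (ii) and (iii) of that lemma show that $(g_i,f_i)$ modulo
$p$ is induced by a map
$K_{\q_i}^\times/(1+\mathfrak{p}_{\q_i})\to(\Z/p\Z)^2$. This map is onto,
because the Artin symbol maps the local units onto $H(\q_i)\ne1$. As the $\q_i$
split completely in $K$, Lemma \ref{global}(i) shows that the $f_i$ and $g_i$
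are linearly independent modulo $p$ on $U_K$. Complete them to a basis
$$
f_1,\dots,f_s,\quad g_1,\dots,g_s,\quad h_1,\dots,h_{t-s}
$$
of $\Hom_\O(U_K,\O)$, and extend the $h_j$ to $U_E$, as we may because
$U_E/U_K$ is torsion-free.

Let $X$ be the free $R$-module on these $t+s$ symbols, and $\det:X^{t+s}\to R$
the determinant in this basis. The natural map $X\to\Hom_\O(U_E,\O)$ is
surjective. This follows from Nakayama's lemma and Lemma \ref{global}(ii),
since the target modulo the maximal ideal of the local ring $R$ is dual to
$(U_E/pU_E)^\Delta$. We use this map to evaluate Stark forms on $X$.

\begin{defn}
Put
$$
\psi_i:=(1-\Fr_i^{-1})g_i+(\sigma_i-1)f_i\in X.
$$
For $I\subset\{1,\dots,s\}$, put $\psi_i^I:=\psi_i$ if $i\in I$, and
$\psi_i^I:=g_i$ if $i\notin I$. Let $E_I$ be the subfield of $E$ fixed by the
$\sigma_i$ with $i\notin I$, and
$$
\theta_I:=\theta^\chi_{E_I,\,Z\cup\{\q_i:i\in I\},\,V'}:
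X^t\longrightarrow\O[\Gal(E_I/K)].
$$
\end{defn}

\begin{prop}
\label{det}
There is an $a\in\C[\Delta]$ such that for every $I$ and every $\bx\in X^t$,
$$
\theta_I(\bx)=a\det(\psi_1^I,\dots,\psi_s^I,\bx)
\quad\text{in }\C[\Gal(E_I/K)].
$$
\end{prop}

\begin{proof}
Let $\rho$ be a character of $\Delta$, and take
$I=\{i:\rho(\sigma_i)\ne1\}$. Then $\rho\circ\theta_I$ is an alternating
$t$-form on the space $X\otimes_{R,\rho}\C$ of dimension $t+s$. By
Lemma \ref{local}(i,ii) it vanishes when one argument is a $\psi_i^I$. These
$s$ vectors are independent, since they are nonzero and involve disjoint sets
of basis vectors. Hence $\rho\circ\theta_I$ is a scalar multiple of
$\det(\psi_1^I,\dots,\psi_s^I,\,\cdot\,)$. Define $\rho(a)$ to be this scalar.

The other sets $I'$ for which $\rho$ factors through $\Gal(E_{I'}/K)$ are those
containing $I$. Adding an index $i$ to $I$ multiplies the $\rho$-parts of both
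sides by $1-\rho(\Fr_i)^{-1}$: the left by Lemma \ref{compat}(i,ii), and the
right because $\rho(\sigma_i)=1$.
\end{proof}

\begin{prop}
\label{integral}
The image $a_L$ of $a$ in $\C[H]$ lies in $\O[H]$.
\end{prop}

\begin{proof}
In Proposition \ref{det}, let $\bx$ consist of the $g_i$ for $i\in I$, the
$f_i$ for $i\notin I$, and the $h_j$. The determinant is
$\pm\prod_{i\in I}(\sigma_i-1)$. With
$N_i:=1+\sigma_i+\dots+\sigma_i^{e_i-1}$, the integrality of $\theta_I(\bx)$
says that
$$
a\prod_{i\in I}(\sigma_i-1)\prod_{i\notin I}N_i\in R.
$$
This holds for every $I$, and $e_i$ lies in the ideal $(\sigma_i-1,N_i)$.
Therefore $b:=ma$ lies in $R$.

Next take $I=\{1,\dots,s\}$, and let $\bx$ consist of the $f_i$ and the $h_j$.
This gives $a\prod_i(1-\Fr_i^{-1})\in R$, which is the case $i=s$ of the
assertion
\begin{equation}
\label{descent}
b\prod_{j\le i}(1-\Fr_j^{-1})=0\quad\text{in }(\O/m\O)[\Gal(L_i/K)].
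\end{equation}
If \eqref{descent} holds for some $i\ge1$, then in the same ring
$b\prod_{j<i}(1-\Fr_j^{-1})$ is fixed by $\Fr_i$. By \eqref{large}, its
coefficients are constant on the cosets of a subgroup of $\Gal(L_i/L_{i-1})$ of
order $m$. So it projects to zero in $(\O/m\O)[\Gal(L_{i-1}/K)]$, which is
\eqref{descent} for $i-1$. The case $i=0$ says that $ma_L\in m\O[H]$.
\end{proof}

\begin{thm}
\label{chithm}
Suppose that $\St(F/k)$ holds for every finite abelian $F/k$, that
$p\notin\Sigma$, and that $(p,\chi)$ is not exceptional. If $\chi=\one$,
suppose that $|S-S'|\ge2$ or that $S'$ omits an archimedean place. Then
\eqref{goalchi} holds.
\end{thm}

\begin{proof}
By Proposition \ref{zero} we may assume that we are in the setting of this
section. Extend $\varphi_1,\dots,\varphi_r$ from $U^\chi_{L,S(\n)}$ to $U_E$
(the quotient is torsion-free), and lift $(\bphi,(\ord_v)_{v\in V})$ to
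$\bx\in X^t$. Let $P\in\O[H]$ be the $\chi$-part of
$\prod_{v\in S_1-S}(1-\Fr_v^{-1})$. It is a unit, because each $\chi(\Fr_v)$ is
a nontrivial root of unity of order prime to $p$. By Lemma \ref{compat} and
Proposition \ref{det},
\begin{equation}
\label{left}
P\,\theta_L^\chi(\bphi)=a_L\det(\psi_1,\dots,\psi_s,\bx)\quad\text{in }\O[H].
\end{equation}

Let $a_K$ and $P_K$ be the augmentations of $a_L$ and $P$. The form
$\theta^\chi_{K,Z(\n),(\q_1,\dots,\q_s,V')}$ has degree $t+s$ on
$X\otimes_R\O=\Hom_\O(U_K,\O)$, so it is a multiple of $\det$. If its first $s$
arguments are $g_1,\dots,g_s$, then by Lemmas \ref{local}(ii) and
\ref{compat}(iii) it becomes $\theta^\chi_{K,Z,V'}$. By Proposition \ref{det}
with $I=\emptyset$, this is $a_K\det(g_1,\dots,g_s,\,\cdot\,)$. So the multiple
is $a_K$, and Lemma \ref{compat} gives
\begin{equation}
\label{right}
P_K\,\theta_K^\chi(\eta_1,\dots,\eta_s,\bphi)
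=a_K\det(\eta_1,\dots,\eta_s,\bx)\quad\text{in }\A^s/\A^{s+1}.
\end{equation}

By Lemma \ref{local}(iii), $\eta_i=(\Fr_i-1)g_i+(\sigma_i-1)f_i$ on $U_K$, and
this is $\psi_i$ with its coefficients read in $\A/\A^2$. Hence the determinant
in \eqref{left} lies in $\A^s$ and reduces to the determinant in \eqref{right}.
Since $a_L$ and $P^{-1}$ lie in $\O[H]$, they act on $\A^s/\A^{s+1}$ as $a_K$
and $P_K^{-1}$. Comparing \eqref{left} and \eqref{right} gives
\eqref{goalchi}.
\end{proof}

\begin{thm}
\label{main}
Suppose that $\St(F/k)$ holds for every finite abelian $F/k$, and that
$|S-S'|\ge2$ or $S'$ omits an archimedean place. Then for every $\n\in\N$ and
every nonexceptional prime $p\notin\Sigma$, Conjecture \ref{conj}(ii) holds
after tensoring with $\Zp$.
\end{thm}

\begin{proof}
Theorem \ref{chithm}, for all $\chi$, gives \eqref{goal} tensored with $\O$,
and hence with $\Zp$. Now apply Theorem \ref{ordvan} and
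Lemma \ref{translate}.
\end{proof}

\section{Comparison with the theorem of Mazur and Rubin}
\label{compare}

For $r=1$ the condition on $S$ in Theorem \ref{main} says that $|S|\ge3$ or
that $k$ has at least two archimedean places. This condition, the set $\Sigma$
and the formula proved are those of \cite[Theorem 10.7]{MR}. As printed,
however, that theorem assumes the Rubin--Stark conjecture only for $K$ and the
$K(\n)$ with $\n\in\N$, and it allows exceptional $p$. We have not proved it in
that form. When $k=\Q$ there is no difference, by Remark \ref{rare} and because
$\St(F/\Q)$ is known \cite[Theorem A]{burns}. For general $k$, the next two
remarks show that the argument of \cite{MR} does not reach the printed form
either.

\begin{rem}
Every prime of $\P$ splits in $K$. So if $\chi\ne\one$ and $K(\n)\ne K$, then
by \eqref{rank} the $\chi$-part of every Stark form of $K(\n)$ projects to zero
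at the level of $K$. Now double the $\chi$-parts of all the Stark elements of
$K$, and leave those of the fields $K(\n)\ne K$ unchanged. This preserves
$p$-integrality and all the relations of Lemma \ref{compat} among these fields,
but it doubles only the right side of \eqref{goalchi}. Those properties
therefore cannot imply \eqref{goalchi} unless both of its sides vanish. Some
further input, such as Stark elements of other fields, is unavoidable.
\end{rem}

\begin{rem}
In \cite{MR} the other fields enter through \cite[Theorem 3.2.4]{KS}. That
theorem requires an Euler system defined over all abelian $p$-extensions
unramified outside $p$ and the Kolyvagin primes, with no Euler factors at $p$.
The Rubin--Stark conjecture for those extensions supplies one when $S$ contains
the primes above $p$, or when the Euler factors at $p$ are units. In both cases
$(p,\chi)$ is not exceptional. The variant in \cite[\S9.1]{ES} that uses tame
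auxiliary primes requires $K_\chi\not\subset k(\bmu_p)$, so again $(p,\chi)$ is
not exceptional; compare \cite[Hypothesis 3.1 and Remark 3.2]{BSS}.

For an exceptional pair, an Euler factor at $p$ kills the norm of the Stark
elements from the cyclotomic tower down to $K$, and every prime that ramifies
tamely in an abelian $p$-extension of $k$ is $\chi$-split. A Kolyvagin system
argument then needs an extra ingredient, such as Kolyvagin's congruences. These
are known for elliptic units, but they are not among the hypotheses of
\cite[Theorem 10.7]{MR}. We make no claim about exceptional pairs.
\end{rem}

\end{document}
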